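\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Homothetic representations across dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ and $L$ be convex bodies of arbitrary dimensions. We prove that all
intersection graphs of homothets of $K$ are intersection graphs of homothets of
$L$ if and only if some affine map sends $K$ into $L$ and antipodal points to
antipodal points. In particular, for finite-dimensional normed spaces, the ball
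graphs of $X$ are all ball graphs of $Y$ if and only if $X$ is isometric to a
subspace of $Y$.
\end{abstract}

\section{Introduction}

A \emph{convex body} of $\RR^d$ is a compact convex set with non-empty
interior. A \emph{homothety} is a map $x\mapsto p+rx$ with ratio $r>0$, and the
images of a body $K$ under homotheties are its \emph{homothets}. A finite graph
is a \emph{$K$-graph} if one can assign a homothet of $K$ to each vertex so that
the edges are exactly the intersecting pairs. Interval graphs, disk graphs, ball
graphs and cube graphs are of this form. So are max-tolerance graphs, for which
$K$ is a triangle~\cite{KKLS06}.

Much work has gone into deciding which graphs a given body can represent. Planar
graphs are $K$-graphs when $K$ is a disk~\cite{Koe36}, a smooth convex body of
the plane~\cite{S90}, or a cube~\cite{FF11}. Gon\c{c}alves, L\'ev\^eque and
Pinlou~\cite{GLP19} proved the same for a triangle, and went on to discuss what
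tetrahedra can represent. A related line of research compares whole classes of
geometric intersection graphs; see for example~\cite{CJ17}, and~\cite{AAKR21}
for translates of a convex body. For homothets, Abrahamsen and Walczak obtained
the following.

\begin{theorem}[\cite{AW23}]\label{th:plane}
Let $K$ and $L$ be smooth convex bodies of the plane. Every $K$-graph is an
$L$-graph if and only if $K$ and $L$ are affinely equivalent.
\end{theorem}

New inclusions appear when $L$ has larger dimension than $K$. For instance,
max-tolerance graphs are cube graphs in $\RR^3$. To see this, cut the cube
$[0,1]^3$ along the triangle spanned by the three unit vectors, and replace each
homothet of this triangle by the corresponding cube. Felsner and
Francis~\cite{FF11} pass from triangles to cubes in a similar way. Ruling out an
inclusion also becomes harder. The proof of Theorem~\ref{th:plane} squeezes
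small homothets between large ones until they form a grid, and extra dimensions
leave them room to escape. Volume arguments, such as the one used
in~\cite{GLP19} for $K_{n,n}$, do not tell a disk from a triangle. Moreover,
each single graph is a ball graph in a large enough dimension~\cite{Mae84}.

In this paper we determine all the inclusions, for all convex bodies in all
dimensions. Two points $x,y$ of a convex body $K$ are \emph{antipodal} in $K$ if
some non-zero linear form attains its maximum over $K$ at $x$ and its minimum at
$y$. Given convex bodies $K\subset\RR^d$ and $L\subset\RR^e$, a \emph{diametral
embedding} of $K$ into $L$ is an affine map $T:\RR^d\to\RR^e$ such that
$T(K)\subseteq L$ and such that antipodal points of $K$ are sent to antipodal
points of $L$.

\begin{theorem}\label{thm:main}
Let $K\subset\RR^d$ and $L\subset\RR^e$ be convex bodies. The following are
equivalent.
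\begin{itemize}
\item[(i)] Every $K$-graph is an $L$-graph.
\item[(ii)] Every $K$-graph is an intersection graph of similar copies of $L$
(rotations and reflections allowed).
\item[(iii)] There is a diametral embedding of $K$ into $L$.
\end{itemize}
\end{theorem}

In (i) and (ii) each graph may be represented in its own way. The theorem says
that a single affine map then takes care of all of them. For symmetric bodies it
turns a question on finite graphs into a classical question on normed spaces.
The \emph{ball graphs} of a normed space are the intersection graphs of its
closed balls, of arbitrary radii.

\begin{corollary}\label{cor:norm}
Let $X$ and $Y$ be finite-dimensional real normed spaces. Every ball graph of
$X$ is a ball graph of $Y$ if and only if $X$ is linearly isometric to a
subspace of $Y$. In particular, for $1\le p\le\infty$, all disk graphs are ball
graphs of $\ell_p^e$ if and only if $p$ is an even integer and $e\ge p/2+1$.
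\end{corollary}

For balls, cubes and triangles we get the following.

\begin{corollary}\label{cor:examples}
Let $K$ and $L$ be convex bodies.
\begin{itemize}
\item[(a)] There is a dimension in which all $K$-graphs are intersection graphs
of Euclidean balls if and only if $K$ is an ellipsoid.
\item[(b)] All $K$-graphs are intersection graphs of axis-parallel cubes of
$\RR^e$ if and only if $K-K$ is a polytope with at most $2e$ facets.
\item[(c)] All max-tolerance graphs are $L$-graphs if and only if $L$ contains a
triangle in which each corner and the opposite side lie in two distinct parallel
supporting hyperplanes of $L$.
\end{itemize}
\end{corollary}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:cor} derives the corollaries. As in~\cite{AW23}, we take limits
of representations and control them by a volume bound. Extracting a linear map
from a non-linear one by limits and differentiation is a standard method in the
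geometry of Banach spaces~\cite{HM82}. Here, however, the hypothesis gives
neither a map between the two spaces nor any bound on distances. Most of the
work goes into producing a Lipschitz map, and for this we use Gallai's theorem
from Ramsey theory.

\section{Intersection representations and diametral embeddings}\label{sec:proof}

We begin with the easy implication.

\begin{lemma}\label{lem:easy}
If there is a diametral embedding of $K$ into $L$, then every $K$-graph is an
$L$-graph.
\end{lemma}
\begin{proof}
Translating $L$, we may assume that the embedding $T$ is linear. For $B=p+rK$
put $B^*=Tp+rL$. Since $T(B)\subseteq B^*$, intersecting homothets are sent to
intersecting homothets.

Now let $B$ and $C$ be disjoint homothets of $K$. Inflate $B$ from one of its
interior points $o$ until it becomes a homothet $D$ that touches $C$, at a point
$z$. Some hyperplane through $z$ separates $D$ from $C$. So if we write
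$D=p+rK$, $C=q+sK$ and $z=p+ra=q+sb$, then $a$ and $b$ are antipodal in $K$. Let
$\varphi$ be a non-zero linear form that is maximal over $L$ at $Ta$ and minimal
at $Tb$. Then $\varphi\le\varphi(Tz)$ on $D^*$ and $\varphi\ge\varphi(Tz)$ on
$C^*$. As $\varphi(Ta)>\varphi(Tb)$, the form $\varphi\circ T$ is non-zero. It
is maximal over $D$ at $z$, so $\varphi(To)<\varphi(Tz)$. Finally, $B^*$ is
obtained by shrinking $D^*$ towards $To$. Hence $\varphi<\varphi(Tz)$ on $B^*$,
and $B^*\cap C^*=\emptyset$.
\end{proof}

So (iii) implies (i), and clearly (i) implies (ii). For the remaining
implication we allow much more than rotations. The images of $L$ under the
orthogonal group form a compact family for the Hausdorff distance, so
Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:main}
Let $K$ be a convex body of $\RR^d$, and let $\LL$ be a compact family of convex
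bodies of $\RR^e$. If every $K$-graph is an intersection graph of homothets of
members of $\LL$, then $K$ has a diametral embedding into some $L\in\LL$.
\end{proposition}

For $d=1$ it suffices to send the two ends of $K$ to antipodal points. From now
on we assume that $d\ge2$, and that $K$ and $\LL$ satisfy the hypothesis. We say
\emph{copy} for a homothet of $K$, and \emph{shape} for a homothet of a member
of $\LL$. There is an integer $N$ with the following property.

\begin{itemize}
\item[(P)] For every $R>0$, a ball of radius $R$ meets at most $N$ shapes that
have pairwise disjoint interiors and diameter at least $R$.
\end{itemize}

Indeed, by compactness there is $c>0$ such that every shape of diameter $R$ has
volume at least $cR^e$. Shrink each of the shapes to diameter $R$, towards a
point that it shares with the ball. The shrunken shapes have disjoint interiors
and lie in a ball of radius $2R$.

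All limits below are taken along ultrafilters, and ``almost all $i$'' refers to
the ultrafilter. For sequences we use a free ultrafilter on $\mathbb N$. When
the index $i$ ranges over the non-empty finite subsets of some infinite set, we
use an ultrafilter such that each element belongs to almost all $i$; in
particular $1/|i|\to0$. Shapes that stay in a fixed ball have a Hausdorff limit.
Since $\LL$ is compact, this limit is a shape or a point.

A map $t$ from a set of copies to the set of shapes is \emph{faithful} if for
any two copies $B,C$ of its domain:
\begin{itemize}
\item if the interiors of $B$ and $C$ meet, then $t(B)$ and $t(C)$ meet;
\item otherwise, $t(B)$ and $t(C)$ have disjoint interiors.
\end{itemize}
Both conditions are preserved by Hausdorff limits. The next lemma provides
limits in which the shapes neither collapse nor blow up.

\begin{lemma}\label{lem:limit}
Let $(t_i)$ be faithful maps such that each copy is in the domain of almost all
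of them. There are points $z_i\in\RR^e$ and numbers $\lambda_i>0$ such that the
normalized shapes $\hat t_i(B)=(t_i(B)-z_i)/\lambda_i$ have the following
properties. Here a copy $B$ is called \emph{bounded} if some fixed ball contains
$\hat t_i(B)$ for almost all $i$.
\begin{itemize}
\item[(a)] Among any $N+1$ pairwise disjoint copies, one is bounded.
\item[(b)] For every copy $B$ we have $\lim\diam\hat t_i(B)>0$, and if this
limit is finite then $B$ is bounded.
\item[(c)] Every non-empty open set of $\RR^d$ contains an open ball in which
all copies are bounded. On these copies, $\lim\hat t_i$ is a faithful map.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that (a) holds for any choice of $z_i$ and $\lambda_i$ for which
at least one copy is bounded. Let $U\neq\emptyset$ be the union of the interiors
of the bounded copies. Consider $N+1$ pairwise disjoint copies that meet $U$.
The interior of each of them meets the interior of a bounded copy. So their
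normalized shapes all meet a fixed ball, for almost all $i$, and by (P) one of
these $N+1$ copies is bounded.

If the boundary $\partial U$ had $N+1$ points, we could apply this to disjoint
copies having these points in their interiors. One of the points would then
belong to the open set $U$, which is absurd. So $\partial U$ is finite. As
$d\ge2$, the set $\RR^d\setminus\partial U$ is connected, and hence equal to
$U$. Thus every copy meets $U$, and (a) follows.

Now fix pairwise disjoint copies $B_0,\dots,B_N$, numbered so that $t_i(B_0)$
has the smallest diameter for almost all $i$. Take $\lambda_i=\diam t_i(B_0)$
and $z_i\in t_i(B_0)$. Then $B_0$ is bounded, so (a) holds. Suppose that
$\diam\hat t_i(B)\to0$ for some copy $B$. Normalizing by $t_i(B)$ instead of
$t_i(B_0)$ would make $B$ bounded and $B_0,\dots,B_N$ unbounded, contradicting
what we just proved. By (a), every copy $B$ contains a bounded copy, so
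$\hat t_i(B)$ meets a fixed ball. This proves (b).

For (c), take $N+1$ disjoint open balls in the given open set. By (a), one of
them contains no unbounded copy. By (b), the limits are shapes and not points.
\end{proof}

Let $t$ be a faithful map defined on all the copies contained in a non-empty
open set $\Omega\subseteq\RR^d$. A point $x\in\Omega$ is \emph{regular} if for
every $\epsilon>0$ it has a neighborhood in which all copies $B$ satisfy
$\diam t(B)<\epsilon$.

\begin{lemma}\label{lem:regular}
All but countably many points of $\Omega$ are regular. For every regular point
$x$, some point belongs to $t(B)$ for all copies $B$ with $x\in B\subset\Omega$.
\end{lemma}
\begin{proof}
Fix a copy $C\subset\Omega$ and $\epsilon>0$. If the condition fails with this
$\epsilon$ at $n$ interior points of $C$, we get $n$ shapes of diameter at least
$\epsilon$ that have disjoint interiors and meet $t(C)$. Covering $t(C)$ by
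balls of radius $\epsilon$, we see from (P) that $n$ is bounded. Countably many
choices of $C$ and $\epsilon$ account for all the non-regular points.

If $x$ is regular, take copies $C_n$ that shrink to $x$ and have $x$ in their
interiors. The shapes $t(C_n)$ pairwise meet and their diameters tend to $0$, so
they converge to a point. If $x\in B$, the interior of $B$ meets the interior of
each $C_n$, so this point lies in $t(B)$.
\end{proof}

A \emph{model} on $\Omega$ is such a faithful map $t$ together with a map
$f:\Omega\to\RR^e$ such that $f(B)\subseteq t(B)$ for every copy
$B\subset\Omega$. Note that $f$ is continuous at every regular point. Consider
homotheties $(h_i)$ such that each copy $B$ satisfies $h_i(B)\subset\Omega$ for
almost all $i$. Applying Lemma~\ref{lem:limit} to the maps $t\circ h_i$, we get
a new model
\[
t'(B)=\lim\frac{t(h_i(B))-z_i}{\lambda_i},\qquad
f'(x)=\lim\frac{f(h_i(x))-z_i}{\lambda_i}
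\]
on any ball given by (c). The second limit exists because $x$ lies in a bounded
copy. We call $(t',f')$ a \emph{zoom} of $(t,f)$.

The homotheties will often come from Gallai's theorem (see~\cite{GRS90}): for
every finite set $X\subset\RR^d$ and every $k$, there is a finite set
$Y\subset\RR^d$ such that every $k$-coloring of $Y$ has a monochromatic subset
of the form $h(X)$, with $h$ a homothety. Scaling $Y$ into a small ball gives
the form that we use.

\begin{itemize}
\item[(G)] Let a non-empty open set of $\RR^d$ be colored with finitely many
colors, and consider finitely many points and finitely many copies. There are
homotheties of arbitrarily small ratio that send all of them into the open set,
and send the points to points of one color.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We construct a model, and improve it by successive zooms until $f$ is affine
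outside a countable set.

\paragraph{Step 1:}
Let $i$ be a finite set of copies. Shrink them slightly, so that two of them
meet exactly when the interiors of the original copies meet. By hypothesis the
resulting $K$-graph can be represented by shapes, and this gives a faithful map
$t_i$ on $i$. By Lemma~\ref{lem:limit}, there is a faithful map $t$ on the
copies contained in some open ball $\Omega$. Lemma~\ref{lem:regular} provides a
suitable value $f(x)$ at each regular point $x$.

To get rid of the other points, let now $i$ be a finite set of copies and
points. Choose a homothety $h_i$ that sends these copies into $\Omega$ and these
points to regular points. This is possible because, for a given small ratio,
only countably many translations have to be avoided. For each $x$, the value
$f(h_i(x))$ is defined for almost all $i$. So the formulas defining a zoom make
sense, and we have the following.

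\begin{claim}\label{cl:model}
There is a model.
\end{claim}

\paragraph{Step 2:}
Call a model \emph{tight} if, whenever $x$ and $y$ are antipodal in a copy
$B\subset\Omega$, the points $f(x)$ and $f(y)$ are antipodal in $t(B)$. To make
a model tight, define the \emph{view} of a copy $B$ from a point $x\in B$ as
\[
v(B,x)=\frac{t(B)-f(x)}{\diam t(B)} .
\]
It is a convex subset of the unit ball that contains the origin. The points
$f(x)$ and $f(y)$ are antipodal in $t(B)$ if and only if a hyperplane through
the origin (weakly) separates $v(B,x)$ from $v(B,y)$.

Let $i$ be a finite set of triples $(B_j,x_j,y_j)$, where $x_j$ and $y_j$ are
antipodal in the copy $B_j$. The non-empty compact convex subsets of the unit
ball form a compact metric space. Partition it into finitely many cells of
diameter less than $1/|i|$. Color each point $p\in\Omega$ with the set of all
pairs $(j,\gamma)$, where $\gamma$ is a cell, for which there is a homothety $g$
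satisfying
\[
g(x_j)=p,\qquad g(B_j)\subset\Omega,\qquad v(g(B_j),p)\in\gamma .
\]
There are finitely many colors. By (G), some homothety $h=h_i$ sends all the
$B_j$ into $\Omega$, and all the $x_j$ and $y_j$ to points of one color.

Fix $j$ and put $p=h(y_j)$. Since $p$ has the color of $h(x_j)$, there is a
homothety $g$ with $g(x_j)=p$ such that $v(g(B_j),p)$ is within distance $1/|i|$
of $v(h(B_j),h(x_j))$. Since $x_j$ and $y_j$ are antipodal, the copies $g(B_j)$
and $h(B_j)$ lie on opposite sides of a hyperplane through $p$. Their shapes
therefore have disjoint interiors, and both contain $f(p)$. So a hyperplane
through the origin separates $v(g(B_j),p)$ from $v(h(B_j),h(y_j))$.

Now zoom along $(h_i)$. Each triple $(B,x,y)$ belongs to almost all $i$. If $B$
lies in the domain of the zoom, its views from $x$ and $y$ are the limits of
$v(h_i(B),h_i(x))$ and $v(h_i(B),h_i(y))$. By the previous paragraph, these
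limits are separated by a hyperplane through the origin. The same passage to the
limit shows that tightness is preserved by zooms.

\begin{claim}\label{cl:tight}
There is a tight model, and every zoom of a tight model is tight.
\end{claim}

\paragraph{Step 3:}
Among all tight models, choose one for which the linear space $F$ spanned by the
differences $f(x)-f(y)$ has minimum dimension. In a zoom of this model the
differences still lie in $F$, so by minimality they still span $F$. Hence:

\begin{itemize}
\item[(M)] If $u\in F$ is non-zero, then $\langle u,f\rangle$ is non-constant in
every model obtained from this one by successive zooms.
\end{itemize}

A boundary point of $K$ is \emph{smooth} if it lies in only one supporting
hyperplane. A convex body is the intersection of its supporting half-spaces at
smooth points~\cite[Theorem~18.8]{Roc70}. So there are linearly independent
forms $\psi_1,\psi_2$ that attain their maxima over $K$ at smooth points
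$a_1,a_2$. By smoothness, if $\psi_k(w)<0$, then $a_k+\tau w\in K$ for all small
enough $\tau>0$.

Choose an open ball $\Omega_0\subset\Omega$ and $r_0>0$ such that the copies
$B_{k,p}=p+r_0(K-a_k)$ lie in $\Omega$, for $p\in\Omega_0$ and $k=1,2$. The
point $p$ is antipodal to some point $q$ in $B_{k,p}$. By tightness, some
non-zero form is maximal over $t(B_{k,p})$ at $f(p)$ and minimal at $f(q)$. This
form does not vanish on $f(p)-f(q)\in F$. Restricting it to $F$, we get a unit
vector $u_k(p)\in F$ such that
\begin{equation}\label{eq:support}
\langle u_k(p),f(y)-f(p)\rangle\le0\qquad\text{for all }y\in B_{k,p}.
\end{equation}

Let $i$ be a finite set of points and copies. Partition the unit sphere of $F$
into finitely many cells of diameter less than $1/|i|$, and color each
$p\in\Omega_0$ with the cells of $u_1(p)$ and $u_2(p)$. Let $h_i$ be given by
(G). We take its ratio so small that $h_i(y)\in B_{k,h_i(x)}$ for $k=1,2$ and
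all points $x,y\in i$ with $\psi_k(y)<\psi_k(x)$. By the choice of the colors,
the unit vector $u_k=\lim u_k(h_i(x))\in F$ does not depend on $x$. Replace the
model by a zoom along $(h_i)$. Passing to the limit in~\eqref{eq:support}, we
get the following.

\begin{claim}\label{cl:monotone}
For $k=1,2$, the function $g_k=\langle u_k,f\rangle$ satisfies
$g_k(y)\le g_k(x)$ whenever $\psi_k(y)<\psi_k(x)$.
\end{claim}

\paragraph{Step 4:}
We keep this model, and we show that zooming in by some factor in $\RR^d$
requires, up to a constant, the same factor in $\RR^e$. Choose affine
coordinates in $\RR^d$, with basis $e_1,\dots,e_d$, such that $\Omega$ contains
$[-3,3]^d$ and Claim~\ref{cl:monotone} holds with $\psi_k(x)=x_k$. For $k=1,2$
put
\[
G_k(s)=g_k(se_k),\qquad \Delta_k(s,r)=G_k(s+r)-G_k(s).
\]
By Claim~\ref{cl:monotone}, $G_k$ is non-decreasing on $[-3,3]$.

A \emph{blow-up} is a sequence of homotheties $h_n(x)=p_n+r_nx$ with
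$p_n\in[-2,2]^d$ and $r_n\to0$. Let $\lambda_n$ be the numbers that
Lemma~\ref{lem:limit} gives for $t\circ h_n$, and let $p_{n,k}$ be the $k$-th
coordinate of $p_n$. Let us show that
\begin{equation}\label{eq:increment}
0<\lim\frac{\Delta_k(p_{n,k},r_n)}{\lambda_n}<\infty\qquad\text{for }k=1,2.
\end{equation}
By Lemma~\ref{lem:limit}(c), there are points $x$ and $y$ in bounded copies with
$x_k<0$ and $y_k>1$. Claim~\ref{cl:monotone} gives
\[
\Delta_k(p_{n,k},r_n)\le g_k(h_n(y))-g_k(h_n(x))\le\|f(h_n(y))-f(h_n(x))\|,
\]
so the limit is finite. Next, take a zoom along $(h_n)$ whose ball lies in the
slab $0<x_k<1$. For $x$ in this ball, $g_k(h_n(x))$ lies between $G_k(p_{n,k})$
and $G_k(p_{n,k}+r_n)$. If the limit in~\eqref{eq:increment} were zero, then
$\langle u_k,f'\rangle$ would be constant in this zoom, contradicting (M).

It follows that there is a constant $C$ such that, for all small enough $r$ and
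all $s,s'\in[-2,2]$,
\begin{equation}\label{eq:compare}
C^{-1}\Delta_2(s',r)\le\Delta_1(s,r)\le C\,\Delta_2(s',r).
\end{equation}
Otherwise there would be counterexamples $(s_n,s'_n,r_n)$ with $C=n$ and
$r_n\le1/n$, and the blow-up with $p_n=s_ne_1+s'_ne_2$ would
violate~\eqref{eq:increment}.

As $s$ and $s'$ are independent, we can average~\eqref{eq:compare} over
$s'\in[0,1]$. For $r\le1/2$, the integral
\[
\int_0^1\Delta_2(s',r)\,ds'=\int_1^{1+r}G_2-\int_0^rG_2
\]
lies between $r\,(G_2(1)-G_2(1/2))$ and $r\,(G_2(2)-G_2(0))$. Moreover
$G_2(1)>G_2(1/2)$, by~\eqref{eq:increment} with $p_n=e_2/2$. So for small $r$,
the ratio $\Delta_1(s,r)/r$ stays between two positive constants.
By~\eqref{eq:increment} again, $\lambda_n/r_n$ has a positive finite limit in
every blow-up.

\begin{claim}\label{cl:scale}
For every blow-up, the conclusions of Lemma~\ref{lem:limit} hold with
$\lambda_n=r_n$.
\end{claim}

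\paragraph{Step 5:}
Some copies of ratio $r$ may still have shapes much larger than $r$, so we
evaluate $f$ only in well-chosen copies. Fix pairwise disjoint copies
$B_0,\dots,B_N$ and points $b_j\in B_j$. For $p\in[-2,2]^d$ and small $r$,
choose $j$ minimizing $\diam t(p+rB_j)$, and put $f_r(p)=f(p+rb_j)$. There is a
constant $C'$ such that, for all small enough $r$, all $p\in[-1,1]^d$ and all
$k\le d$,
\begin{equation}\label{eq:step}
\|f_r(p+re_k)-f_r(p)\|\le C'r .
\end{equation}
Indeed, suppose that $(p_n,r_n)$ is a counterexample with $C'=n$ and
$r_n\le1/n$, and consider the corresponding blow-up, with $\lambda_n=r_n$. The
direction $k$, the index $j$ chosen at $p_n$ and the index $j'$ chosen at
$p_n+r_ne_k$ are the same for almost all $n$. By Lemma~\ref{lem:limit}(a), one
of $B_0,\dots,B_N$ is bounded. As $B_j$ has the smallest shape among them, it is
bounded by Lemma~\ref{lem:limit}(b). In the same way $e_k+B_{j'}$ is bounded. So
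$\|f(h_n(e_k+b_{j'}))-f(h_n(b_j))\|/r_n$ has a finite limit, a contradiction.

Let $x,y\in(-1,1)^d$ be regular points. Walk from $x$ by steps $\pm re_k$,
inside the box spanned by $x$ and $y$, to a point $y_r$ with
$\|y_r-y\|_\infty\le r$. This takes at most $\|x-y\|_1/r$ steps, so
$\|f_r(x)-f_r(y_r)\|\le C'\|x-y\|_1$ by~\eqref{eq:step}. As $f$ is continuous at
$x$ and $y$, letting $r$ tend to $0$ gives the following.

\begin{claim}\label{cl:lipschitz}
The map $f$ is Lipschitz on the set of regular points of $(-1,1)^d$.
\end{claim}

We can now conclude. The regular points are dense, so on these points $f$ agrees
with a Lipschitz map $\bar f$ defined on all of $(-1,1)^d$. By Rademacher's
theorem, $\bar f$ is differentiable at some point $p$. Let $(t',f')$ be a zoom
along $h_n(x)=p+x/n$, with $\lambda_n=1/n$, and let $\Omega'$ be its ball. By
Lemma~\ref{lem:regular}, for all $x\in\Omega'$ outside a countable set $Z$, the
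points $h_n(x)$ are regular for all large $n$. For $x,y\in\Omega'\setminus Z$ we
thus have
\[
f'(x)-f'(y)=\lim n\bigl(\bar f(p+x/n)-\bar f(p+y/n)\bigr)=D\bar f(p)\,(x-y).
\]
So $f'$ agrees with an affine map $T$ on $\Omega'\setminus Z$.

Fix a countable dense subset of the set of antipodal pairs of $K$. Choose a
homothety $h$ such that $B=h(K)$ lies in $\Omega'$ and no point of these pairs
is sent to $Z$; again only countably many translations have to be avoided. Since
$B\setminus Z$ is dense in $B$, we have $T(B)\subseteq t'(B)$. Since the zoom is
tight, $T\circ h$ sends each of the chosen pairs to an antipodal pair of
$t'(B)$. The antipodal pairs of a convex body form a closed set, so the same
holds for all antipodal pairs of $K$. Thus $T\circ h$ is a diametral embedding
of $K$ into $t'(B)$, which is a homothet of some $L\in\LL$. Composing with a
homothety of $\RR^e$ gives a diametral embedding into $L$.
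\end{proof}

\section{Normed spaces, balls, cubes and triangles}\label{sec:cor}

Two points $x,y\in K$ are antipodal if and only if $x-y$ lies on the boundary of
$K-K$. Hence an affine map $T$ with $T(K)\subseteq L$ is a diametral embedding
if and only if its linear part is an isometry for the norms whose unit balls are
$K-K$ and $L-L$. In particular $T$ is injective. When $d=e$, the bodies
$T(K)\subseteq L$ have the same width in every direction, so they are equal, and
we recover Theorem~\ref{th:plane}.

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Let $K$ and $L$ be the unit balls of $X$ and $Y$, so that $K-K=2K$ and $L-L=2L$.
The linear part of a diametral embedding is a linear isometry from $X$ into $Y$,
and such an isometry is itself a diametral embedding. For $1<p<\infty$, the
Euclidean plane is isometric to a subspace of $\ell_p^e$ if and only if $p$ is
an even integer and $e\ge p/2+1$~\cite{LV93}. For $p=1$ and $p=\infty$, all
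plane sections of the unit ball are polygons.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Every boundary point of $K$ belongs to an antipodal pair, so a diametral
embedding $T$ into a ball sends the boundary of $K$ into the sphere. Then $T(K)$
is the whole section of the ball by $T(\RR^d)$, and $K$ is an ellipsoid. The
converse is clear.

(b) A normed space is isometric to a subspace of $\ell_\infty^e$ if and only if
its unit ball is a polytope with at most $2e$ facets. This gives the necessity.
Conversely, if $A$ is such an isometry for the norm with unit ball $K-K$, then
$A(K)$ has width at most $1$ along each axis, so a translate of it lies in
$[0,1]^e$.

(c) The antipodal pairs of a triangle consist of a corner and a point of the
opposite side. It remains to note that if a segment lies in $L$, then a
supporting hyperplane of $L$ through its midpoint contains the whole segment.
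\end{proof}

\section{Conclusion}

The condition of Corollary~\ref{cor:examples}(c) holds for the cube, and for the
tetrahedron and the regular octahedron (take a face). By~\cite{GLP19}, every
body that satisfies it represents all planar graphs. It fails for every strictly
convex body, whatever its dimension. On the other hand, each single
max-tolerance graph is represented by a strictly convex body close enough to a
triangle. So compactness cannot be removed from Proposition~\ref{prop:main}.

Condition (iii) of Theorem~\ref{thm:main} is a first-order statement about $K$
and $L$. By Tarski's theorem, whether all $K$-graphs are $L$-graphs is therefore
decidable when the two bodies are given by polynomial inequalities with rational
coefficients. When the answer is negative, our proof gives no bound on the size
of a $K$-graph that is not an $L$-graph. For example, the dimension needed to
represent all $n$-vertex max-tolerance graphs by Euclidean balls tends to
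infinity with $n$, but we do not know how fast. Finally, the proof uses
homothets of all sizes, so it does not apply to intersection graphs of
translates.

\end{document}
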